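# Two Phase Transitions and the Critical Number of Flavors in the Lattice Chiral Gross-Neveu Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the chiral Gross-Neveu model with naive lattice fermions has at least two phase transitions in three and four dimensions for every number of flavors $N\ge4$. With growing coupling $g$ it is massless and symmetric, then chirally broken, and then massive and symmetric. At large $g$ we locate the second transition. Chiral correlations decay exponentially when $N/4g$ lies in the high-temperature phase of the classical XY model, and they have long-range order when $N/4g$ lies in its magnetized phase. The rescaled condensate converges to the XY magnetization. The fermions are massive on both sides of this transition.

## I. Introduction

In the four-fermion theories of Nambu and Jona-Lasinio [1] and of Gross and Neveu [2], a single gap equation produces both a fermion mass and a chiral condensate in the limit $N\to\infty$. At finite $N$ the two effects need not go together, as Witten observed in two dimensions [3].

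Kleinert and Babaev [4] argued that the chiral model in $2+\epsilon$ dimensions has two transitions, and that lowering $N$ destroys the condensate while the fermions keep their mass. They inserted the leading large-$N$ phase stiffness into the criticality condition of a pure phase model. This gave $N_c=8$ in two dimensions and $N_c\approx4.19/(1-g^*/g)$ in three. The estimate has no small parameter. Related behavior at nonzero temperature was studied in [5].

On the lattice, restoration of chiral symmetry at strong coupling is an old prediction [6]. Formal strong-coupling expansions of Yukawa models lead to classical spin models and to a sequence of massless, broken and massive symmetric phases [7]. Simulations support this sequence in some four-fermion models, and find no broken phase in others [8]. Rigorous work has established ordered phases: for gauge theories at infinite coupling and models with nearest-neighbor quartic terms [9,10], and for discrete chiral symmetry in two dimensions at large $N$ [11]. We know of no proof of the full sequence of phases, or of the position of the restoring transition.

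This note supplies both for the lattice version of the Lagrangian of Ref. [4]. There are three results.

1. In $D=3,4$ dimensions and for all $N\ge4$, long-range order is absent at small $g$, present in an intermediate interval, and absent again for $g>D^2N/2$ (Section IV).
2. Let $\beta_-$ and $\beta_+$ be the inverse temperatures at which the XY model acquires an infinite susceptibility and a magnetization, respectively. For any $\delta>0$ and all sufficiently large $g$, chiral correlations decay exponentially for all $N\le4(\beta_--\delta)g$, and are ordered for all $N\ge4(\beta_++\delta)g$. The first statement holds also in $D=2$ (Section V).
3. At large $g$ the fermion mass is at least $\frac12\log g-{\rm const}$, uniformly in $N$ (Section III).

The main new tool is a form of the Simon-Lieb inequality [12] which survives the fermionic corrections to the spin model. The lattice spacing is fixed throughout.

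## II. Lattice Model and Pair Field

Let $\Lambda$ be a torus of even side $L\ge4$ in $D=2,3,4$ dimensions, with antiperiodic fermions. We write $|x|$ for the graph distance, $x\sim y$ for neighbors, and $\varepsilon_x=(-1)^{x_1+\dots+x_D}$. Spinors have $s=2$ components for $D=2$ and $s=4$ otherwise. The euclidean action is

$$
{\cal A}=\sum_x\Big\{\frac12\sum_\mu\bar\psi_a(x)\gamma_\mu[\psi_a(x+e_\mu)-\psi_a(x-e_\mu)]-\frac g{2N}\big[(\bar\psi_a\psi_a)^2+(\bar\psi_ai\gamma_5\psi_a)^2\big]\Big\},\tag1
$$

where $a=1,\dots,N$. Put $\Omega_x=\gamma_1^{x_1}\cdots\gamma_D^{x_D}$ and substitute $\psi=\sqrt2\,\Omega_x(\chi,\xi)^T$, $\bar\psi=-\sqrt2\,(\bar\chi,\bar\xi)\Omega_x^\dagger$, in a basis with $\gamma_5={\rm diag}(1,-1)$. Then

$$
Z=\int\exp\Big(\bar\chi K\chi+\bar\xi K\xi+U\sum_xM_xM'_x\Big),\qquad M=\bar\chi\chi,\quad M'=\bar\xi\xi .\tag2
$$

Each of $\chi,\xi$ has $n$ components, which we call species. The parameters are

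$$
n=\frac{sN}2,\qquad U=\frac{8g}N,\qquad\lambda=nU=4sg,\qquad\beta=\frac2U=\frac N{4g}.\tag3
$$

The matrix $K_{x,x\pm e_\mu}=\pm(-1)^{x_1+\dots+x_{\mu-1}}$ is real and antisymmetric, and $-K^2=\omega^2$ has eigenvalues $4\sum_\mu\sin^2p_\mu$. The product of its entries around any plaquette or straight closed line is $-1$. These products determine $K$ up to sign changes of the fields, so all lattice symmetries hold up to such changes.

With $\sigma=M+M'=-\frac12\bar\psi_a\psi_a$, the chiral correlation function and order parameter are

$$
G(x-y)=\tfrac12\langle\sigma_x\sigma_y\rangle,\qquad\Phi_L=\frac1{|\Lambda|}\sum_xG(x),\qquad\Phi=\liminf_{L\to\infty}\Phi_L .\tag4
$$

We say that chiral symmetry is broken if $\Phi>0$. For $D\ge3$ we need the lattice integral

$$
I=\int\frac{d^Dp}{(2\pi)^D}\frac1{E(p)}=\int\frac{d^Dp}{(2\pi)^D}\frac1{\omega^2},\qquad E(p)=2\sum_\mu(1-\cos p_\mu).\tag5
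$$

Its well-known values are $0.25273\ldots$ for $D=3$ and $0.15493\ldots$ for $D=4$. The large-$N$ gap equation has a nonzero solution for $\lambda I>1$, that is, for $g>g^*=1/(4sI)$.

We introduce the pair field by $e^{UMM'}=\int d\mu(z)\,e^{zM+\bar zM'}$, with $d\mu=e^{-|z|^2/U}d^2z/\pi U$ at every site. This gives

$$
Z=\int d\mu\,|F(z)|^2,\qquad F(z)=\det(K+z)^n .\tag6
$$

Up to a constant and the unitary matrices $\Omega$, the fermion propagator is

$$
S(x,y)=Z^{-1}\int d\mu\,|F|^2\,(K+z)^{-1}_{xy}.\tag7
$$

Following the fermion bag idea [13], we expand

$$
\det(K+z)=\sum_{A\subset\Lambda}w(A)\prod_{x\notin A}z_x,\qquad w(A)=\det K_A=({\rm Pf}\,K_A)^2\ge0 .\tag8
$$

The weight $w(A)$ factorizes over the connected components of the bag $A$. It equals one on a *dimer*, a component consisting of two neighbors. It vanishes unless each component has equally many even and odd sites.

A configuration ${\bf A}=(A_1,\dots,A_n)$ has occupation numbers $j_x=\#\{i:x\in A_i\}$, and we always write $k_x=n-j_x$. Define

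$$
\Psi({\bf A})=\rho(j)\prod_iw(A_i),\qquad\rho(j)=Z^{-1/2}\prod_x\big(U^{k_x}k_x!\big)^{1/2}.\tag9
$$

Let $\Psi(j)$ be the sum of $\Psi({\bf A})$ at given $j$, and zero if some $j_x\notin\{0,\dots,n\}$. The $\Psi(j)$ are the coefficients of $F/\sqrt Z$ in the orthonormal monomials $\prod_xz_x^{k_x}/(U^{k_x}k_x!)^{1/2}$. Hence $\sum_j\Psi(j)^2=1$. Averages of functions of $j$ refer to this probability distribution.

## III. Correlation Functions of Pair Field

For integer charges $q=(q_x)$ set

$$
\Gamma(q)=\sum_j\Psi(j)\Psi(j+\varepsilon q),\qquad(\varepsilon q)_x=\varepsilon_xq_x .\tag{10}
$$

These numbers lie in $[0,1]$ and vanish unless $\sum_xq_x=0$. They are the Fourier coefficients of the probability density

$$
\nu(\theta)=\Big|\sum_j\Psi(j)\,e^{i\sum_x\varepsilon_xj_x\theta_x}\Big|^2,\tag{11}
$$

which defines an exact phase field $\theta$.

Inserting $M_x$ differentiates $F$ with respect to $z_x$, and inserting $M'_x$ differentiates $\bar F$. Therefore $UG(0)=n-\langle j_x\rangle$. For $x\ne y$, $UG(x-y)$ is the sum (10) for $q=\delta_x-\delta_y$, with each term multiplied by $(k_xk_y)^{1/2}$. Here each $k$ takes the larger of its two values in that term.

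### A. Symmetric Phase

Let $x\in A$. Expanding the Pfaffian along row $x$ and using the Schwarz inequality, we find

$$
w(A)\le2D\sum_{y\in A,\;y\sim x}w(A\setminus\{x,y\}).\tag{12}
$$

Apply this to each of the $j_x$ bags containing $x$. A given reduced configuration arises at most $\min(k_x+1,k_y+1)$ times, because the shortened bag contains neither $x$ nor $y$. Since $\rho(j-\delta_x-\delta_y)=U[(k_x+1)(k_y+1)]^{1/2}\rho(j)$, we obtain

$$
j_x\Psi(j)\le\frac{2D}U\sum_{y\sim x}\Psi(j-\delta_x-\delta_y).\tag{13}
$$

Put $a=4D^2/U$ and $(j)_r=j(j-1)\cdots(j-r+1)$. If the set $X$ lies in one sublattice, iteration of (13) gives

$$
\Big\langle\prod_{x\in X}(j_x)_{r_x}^2\Big\rangle^{1/2}\le a^{\sum_xr_x}.\tag{14}
$$

The factor $(k_xk_y)^{1/2}$ above lies between $n-j_x-j_y$ and $n$. By (14) and the Schwarz inequality,

$$
G\ge0,\qquad\Gamma(\delta_x-\delta_y)-\frac{2a}n\le\frac Un\,G(x-y)\le\Gamma(\delta_x-\delta_y).\tag{15}
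$$

For $x\ne y$, the factor in $\Gamma(\delta_x-\delta_y)$ with the larger occupation at $x$ has $j_x\ge1$. Applying (13) to it yields $\Gamma(\delta_x-\delta_y)\le(2D/U)\sum_{u\sim x}\Gamma(\delta_u-\delta_y)$. By iteration,

$$
G(x)\le\frac nU\Big(\frac{D^2N}{2g}\Big)^{|x|}.\tag{16}
$$

Thus for every $N$ the chiral correlations decay exponentially when $g>D^2N/2$.

### B. Fermion Mass

The cofactor in (7) is a sum of terms $\pm\det(K+z)_{\Lambda\setminus P}$ over self-avoiding paths $P$ from $x$ to $y$. Multiplied by $\prod_{u\in P}z_u$, such a determinant is a partial sum of (8). Hence

$$
|S(x,y)|\le\sum_P\sum_j\Psi(j)\Psi(j-1_P)\prod_{u\in P}[U(k_u+1)]^{-1/2},\tag{17}
$$

where $1_P$ is the indicator function of the $|P|$ sites of the path. A path contributes at most $U^{-|P|/2}$. So $S$ decays exponentially in the whole region $g>D^2N/2$.

For a bound uniform in $N$ we use

$$
\frac{n+1}{k+1}=\sum_{r=0}^n\frac{(j)_r}{(n)_r},\qquad(n)_r\ge(n/e)^r .
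$$

With (14) this gives $\langle\prod_{u\in X}(k_u+1)^{-1}\rangle\le(n-ea)^{-|X|}$ for $X$ in one sublattice and $n>ea$.

Only paths with equally many even and odd sites contribute to (17). In the Schwarz inequality we group the even sites with $\Psi(j)$ and the odd ones with $\Psi(j-1_P)$. In the latter configuration $k'_u=k_u+1$, and $1/k'_u\le2/(k'_u+1)$. A path then contributes at most

$$
\Big(\frac{\sqrt2}{\lambda-4eD^2}\Big)^{|P|/2}\le\Big(\frac4\lambda\Big)^{|P|/2}\qquad{\rm for}\quad\lambda\ge20D^2 .
$$

There are at most $(2D)^{|P|-1}$ paths of a given length, so that

$$
|S(x,y)|\le3\Big(\frac{2D}{\sqrt{sg}}\Big)^{|x-y|}\qquad\text{for }g\ge5D^2/s\text{ and all }N,L .\tag{18}
$$

The fermion mass is therefore at least $\frac12\log(sg/4D^2)$, with or without a condensate.

### C. Infrared Bound

To prove order we use the method of Gaussian domination [14], which was carried over to staggered fermions in [9]. It normally requires a nearest-neighbor coupling of the order parameter. The action (2) has none, so we extract one from the hopping term.

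Let $x\mapsto\bar x$ be the reflection $x_1\mapsto1-x_1$, and let $\Lambda_+=\{-L/2<x_1\le0\}$. Define an antilinear, order-reversing map by $\Theta\chi_x=\bar\chi_{\bar x}$, $\Theta\bar\chi_x=\chi_{\bar x}$, and likewise for $\xi$. It exchanges the actions of the two halves, and $\Theta M_x=M_{\bar x}$. For $u,v$ depending on $\Lambda_+$ only,

$$
\int u\,\Theta v=\Big(\int_+u\Big)\overline{\Big(\int_+v\Big)}.\tag{19}
$$

By antiperiodicity, $K_{x\bar x}=1$ on every link leaving $\Lambda_+$. The $\chi$-hopping factor on such a link is thus $\sum_ee\,\Theta e$, where $e$ runs over the monomials in $\chi_x,\bar\chi_x$. Declare these monomials orthonormal, and let $T$ denote multiplication by $M_x$. Then

$$
e^{-M_xM_{\bar x}/n}\sum_ee\,\Theta e=\sum_e(Oe)\,\Theta e,\qquad O=\sum_{l\ge0}\frac{(-1/n)^l}{l!}\,T^lT^{\dagger l}.\tag{20}
$$

We claim that $O\ge0$. The operator $T$ is the raising operator of $n$ spins of size $0$ or $\frac12$. Consider the state number $m=0,\dots,d$ of a multiplet of dimension $d+1$, where $d\le n$. On it, $T^lT^{\dagger l}=\prod_{i<l}(m-i)(d-m+1+i)$. The eigenvalue of $O$ is therefore $m!/n^m$ times the Taylor coefficient

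$$
[t^m]\,\frac{e^{nt}}{(1+t)^{d-m+1}}=[y^m]\,e^{ny/(1-y)}(1-y)^d=[y^m]\exp\sum_{l\ge1}\Big(n-\frac dl\Big)y^l\ \ge\ 0 .\tag{21}
$$

The first equality is the substitution $t=y/(1-y)$ in Cauchy's formula. Diagonalizing $O$, we see that (20) is a sum of terms $u\,\Theta u$ with each $u$ even or odd. The same holds for $\xi$.

For a real field $h$ define

$$
{\cal Z}(h)=\Big\langle\exp\Big\{-\frac1n\sum_{\rm links}\big[(\sigma_x-\sigma_y)(h_x-h_y)+(h_x-h_y)^2\big]\Big\}\Big\rangle .\tag{22}
$$

On a link leaving $\Lambda_+$, the $\chi$-part of the integrand is (20) multiplied by

$$
e^{M_x^2/2n}\,e^{M_{\bar x}^2/2n}\,e^{-(M_x+h_x-M_{\bar x}-h_{\bar x})^2/2n}.
$$

The last factor is a Gaussian average over $t$ of $e^{it(M_x+h_x)}\,\Theta e^{it(M_x+h_{\bar x})}$. Equation (19) and the Schwarz inequality give $|{\cal Z}(h)|^2\le{\cal Z}(h_+){\cal Z}(h_-)$, where $h_\pm$ are the symmetric extensions of the two halves of $h$. By lattice symmetry this holds for every plane bisecting links.

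Being a polynomial times a Gaussian in the differences of $h$, $|{\cal Z}|$ attains its maximum. Choose a maximizer with the fewest links on which $h$ is not constant. If there were such a link, reflection across it would produce a maximizer with fewer. Hence $|{\cal Z}(h)|\le1$. To second order in $h$ this says

$$
\hat G(p)\le\frac n{E(p)}\qquad(p\ne0).\tag{23}
$$

Summing over $p$, we have for $D\ge3$ and $L\to\infty$

$$
\Phi_L\ge G(0)-nI-o(1).\tag{24}
$$

## IV. First Phase Transition

In this section $D=3$ or $4$.

### A. Massless Phase

We treat small $g$ by the standard fermionic multiscale expansion [15]. Constants $C$ depend only on $D$ and on the cutoff function below. We add a complex mass term $m\sum_x\sigma_x$ to the exponent in (2), and show that $Z(m)$ has no zeros for $|m|\le{\rm const}/L$.

Take a smooth $f$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put $f_h=f(2^h\omega/2\sqrt D)$, and let $H$ be the largest integer with $2^H\sin(\pi/L)\le1$. We split $K^{-1}$ into the covariances $(f_h-f_{h+1})K^{-1}$ for $0\le h<H$, and $f_HK^{-1}$.

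By Fourier transformation, covariance number $h$ is a Gram matrix of vectors of length at most $\gamma\,2^{-(D-1)h/2}$. Its $\ell^1$ norm with weight $1+2^{-h}|x-y|$ is at most $\alpha2^h$. The constants $\alpha,\gamma$ do not depend on $h,L,n$.

Let $V$ be an even polynomial with antisymmetric kernels $V_l$ of degree $l\ge2$. Let $\|V_l\|_h$ be the supremum over one argument of the sum over the others, including species, of $|V_l|(1+2^{-h}{\rm diam})$. Put

$$
|V|_{h,r}=\sum_lr^l\,2^{h[D-l(D-1)/2]}\,\|V_l\|_h .
$$

The tree formula [15] bounds a truncated expectation of $k$ monomials by a sum over spanning trees of contractions. Each tree line carries a covariance, and each remaining integrated field carries the Gram length.

There are $(k-2)!/\prod_i(d_i-1)!$ trees with degrees $d_i$. At a vertex with $l$ legs, the tree legs can be chosen in $l!/(l-d)!$ ways, and every other leg is external or integrated. Since $\sum_dd\binom ld(r+\gamma)^{l-d}\le(r+\gamma+2)^l$ and the powers of $2^h$ cancel,

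$$
|{\cal E}^T_h(V^{(1)};\dots;V^{(k)})|_{h,r}\le k!\,\alpha^{k-1}\prod_i|V^{(i)}|_{h,r+\gamma+2}.\tag{25}
$$

Vacuum terms obey the same bound times $|\Lambda|$. We fix $r$ so large that $2^{-1/4}r+\gamma+2\le(2/3)^{1/4}r$, and abbreviate $|\cdot|_{h,r}=|\cdot|_h$.

Write the effective interaction as $Q_h+W_h$, where $Q_h$ is quadratic and $W_h$ has degree at least four. Initially $Q_0=m$ and $|W_0|_0\le C\lambda$. Integrating out scale $h$ produces $W_{h+1}$ and a quadratic part $Q_h+X_h+Y_h$. Here $X_h$ consists of chains of two or more $Q_h$, and $Y_h$ of the terms containing $W_h$.

Quadratic kernels are diagonal in the species and have period two, so they commute with $\omega$. The fields still to be integrated lie in the subspace where $f_h=1$. We may therefore set $Q_{h+1}=f_h(Q_h+X_h+Y_h)$. The term $X_i$ contains a factor $f_i-f_{i+1}$, which $f_h$ annihilates for $h\ge i+2$. Consequently

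$$
Q_{h+1}=f_h\Big(m+X_h+X_{h-1}+\sum_{i\le h}Y_i\Big),\qquad X_{-1}=0.\tag{26}
$$

Let $\kappa$ be small and $\lambda\le\kappa^2$. We show inductively that the kernels are analytic for $|m|\le\kappa^22^{-h}$, with

$$
|Q_h|_h\le\kappa,\qquad|W_h|_h\le(3/4)^h|W_0|_0 .\tag{27}
$$

Every term of $W_{h+1}$ contains a factor $W_h$. Passing from $h$ to $h+1$ gains at least $2^{-l/4}$ in degree $l\ge4$. Thus (25) gives $|W_{h+1}|_{h+1}\le(2/3+C\kappa)|W_h|_h$, which reproduces the second bound. It also gives $|X_h|_h\le C\kappa^2$ and $|Y_h|_h\le C\lambda(3/4)^h$.

At $m=0$ every step is invariant under inversion about any site, combined with $\bar\chi\to-\bar\chi$, $\bar\xi\to-\bar\xi$. Hence $Y_i(x,x+v)=-Y_i(x,x-v)$, and

$$
(Y_if_h)(x,y)=\frac12\sum_vY_i(x,x+v)\,[f_h(x+v-y)-f_h(x-v-y)].
$$

The kernel of $f_h$ is supported on $2{\mathbb Z}^D$ and is smooth there on the scale $2^h$. The weighted sum of the absolute value of the bracket over $y$ is therefore at most $C2^{-h}|v|$. This gives $|f_hY_i(0)|_h\le C|Y_i(0)|_i$.

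For $|m|\le\kappa^22^{-h}$, the Schwarz lemma bounds $|Y_i(m)-Y_i(0)|_i$ by $C\lambda(3/4)^i2^{i-h}$. The last factor compensates the loss $2^{h-i}$ in changing norms. Altogether $|f_hY_i(m)|_h\le C\lambda(3/4)^i$, and (26) yields $|Q_{h+1}|_{h+1}\le C\kappa^2\le\kappa$. This closes the induction.

Every scale multiplies $Z(m)$ by the exponential of a convergent series, so $Z(m)\ne0$ for $|m|\le\kappa^2/L$. The polynomial $Z(m)$ is even and has $2n|\Lambda|$ zeros $m_i$. From $2|\Lambda|^2\Phi_L=(\log Z)''(0)=-\sum_im_i^{-2}$ we get $\Phi_L\le n\kappa^{-4}L^{2-D}$.

Finally, all $f_h$ with $h\le H$ equal one on the lowest eigenspace of $\omega$. An external field in this space can thus be carried through all steps. At $m=0$ the compression of $S$ to this space is

$$
K^{-1}-K^{-1}Q_{H+1}K^{-1}=K^{-1}[1+O(\kappa)],
$$

whose norm is of order $L$. We conclude that there is a $g_0>0$, independent of $N$, such that

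$$
\Phi_L\le CNL^{2-D},\qquad\sum_y|S(0,y)|\ge L/C\qquad\text{for }g\le g_0 .\tag{28}
$$

There is no condensate, and the fermions are massless.

### B. Condensed Phase

Let $p_L(U)=|\Lambda|^{-1}\log Z$. As $Z$ is a polynomial in $U$ with nonnegative coefficients, $p_L$ is convex in $\log U$. Its slope is $UG(0)=n-\langle j_x\rangle$.

The term $j=0$ gives a lower bound on $Z$. Hadamard's inequality $|\det(K+z)|^2\le\prod_x(|z_x|^2+2D)$ gives the upper bound $n!\,U^n\sum_{l\le n}(2D/U)^l/l!$ per site. Thus

$$
0\le p_L(U)-\log(n!\,U^n)\le2D/U .\tag{29}
$$

Comparing $U$ with $U/e$, convexity implies $\langle j_x\rangle\le2eD/U$. With (24),

$$
\Phi\ge\frac nU\Big(1-\frac{2eD}\lambda-\frac{2I}\beta\Big).\tag{30}
$$

To reach small $N$ we integrate over $U$. By (29) and convexity, every sequence of volumes has a subsequence along which $p_L(U)$ converges for all $U>0$ and all $N$. In the rest of this subsection, $L\to\infty$ along any such subsequence. Then $G(0)=p_L'(U)$ converges for all but countably many $U$. It is uniformly bounded, by (24) and (28) at small $U$ and by $n/U$ elsewhere.

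Suppose that for some $U_1$

$$
\liminf_L\,[p_L(U_1)-p_L(0)]>nIU_1 .\tag{31}
$$

By dominated convergence, $\lim G(0)>nI$ at some $U_0<U_1$. Since $UG(0)$ increases with $U$, the inequality persists on an interval to the right of $U_0$. By (24), $\Phi>0$ on this interval.

We have $\limsup p_L(0)\le n\zeta$, where

$$
\zeta=\int\frac{d^Dp}{(2\pi)^D}\log E(p)=\log2D-\sum_{l\ge1}\frac{P_l}l
$$

and $P_l$ is the $l$-step return probability of the simple random walk. By (29), condition (31) holds at $U_1=1/I$ if

$$
(n!)^{1/n}>I\,e^{1+\zeta}.\tag{32}
$$

For $D=3$, the terms $P_2=1/6$ and $P_4=5/72$ show that the right side is below $3.73$. For $D=4$ it is below $8eI<3.37$. The left side increases with $n$, and $(8!)^{1/8}>3.76$. Since $n=2N$, we have proved:

> *For $D=3,4$ and every $N\ge4$, the model is massless and symmetric for $g\le g_0$, has $\Phi>0$ on an open interval between $g_0$ and $N/8I$, and is massive and symmetric for $g>D^2N/2$. It has at least two phase transitions.*

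The Schwarz inequality for the monomial expansion of $F$ also gives $Z\ge F(t)^2e^{-|\Lambda|t^2/U}$ for any constant real field $z=t$. Hence (31) holds if

$$
n\Big[\int\frac{d^Dp}{(2\pi)^D}\log\Big(1+\frac{t^2}{\omega^2}\Big)-\frac{t^2}\lambda\Big]>I\lambda .
$$

For $g>g^*$ the bracket is positive at small $t$. So order sets in below any prescribed $g>g^*$ once $N$ is large enough.

## V. Second Phase Transition

Bounds (16) and (30) confine the second transition to $N$ of order $g$. We now determine its position.

For a cube $B$, the XY model with free boundary has the Fourier coefficients

$$
Z_B(r)=\int\prod_{u\in B}\frac{d\theta_u}{2\pi}\,e^{ir\cdot\theta}\exp\Big[\beta\sum_{\text{links of }B}\cos(\theta_u-\theta_v)\Big],\qquad\tau_B(u,v)=\frac{Z_B(\delta_u-\delta_v)}{Z_B(0)}.\tag{33}
$$

Ginibre's inequality [16] states that $\cos r\cdot\theta$ and $\cos r'\cdot\theta$ have nonnegative covariance. Thus $\tau_B(u,v)$ increases with $\beta$ and $B$, and has a limit $\tau_\beta(u-v)$. Define

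$$
m_\beta^2=\lim_{B\uparrow{\mathbb Z}^D}\frac1{|B|^2}\sum_{u,v\in B}\tau_\beta(u-v),\qquad
\beta_-=\sup\Big\{\beta:\sum_x\tau_\beta(x)<\infty\Big\},\qquad\beta_+=\inf\{\beta:m_\beta>0\}.\tag{34}
$$

### A. Local Reduction to Phase Model

Let $B$ be a cube of radius $\ell$, with boundary layer $\partial B$ and interior $B^\circ$. Let $B^+$ be the concentric cube of radius $\ell+3$, and take $L\ge2\ell+10$. The estimates below are uniform in $L$, and in $\beta$ in a compact subset of $(0,\infty)$.

For nonnegative integers $m_e$ on the links of $B$, put $\pi(m)=\prod_eU^{-m_e}/m_e!$ and $(\partial m)_u=\sum_{e\ni u}m_e$. Since $\beta/2=1/U$, expansion of (33) gives

$$
Z_B(r)=\sum_{\varepsilon(\partial m'-\partial m)=r}\pi(m)\,\pi(m').\tag{35}
$$

Fix an integer $J$. Call ${\bf A}$ *regular* if $\sum_{u\in B^+}j_u\le J$ and every bag component meeting $B^\circ$ is a dimer. We regard (10) as a sum over pairs $({\bf A},{\bf A}')$, and first estimate the pairs with an irregular member.

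If the first condition fails, we insert the factor $J^{-1}\sum_{u\in B^+}j_u\ge1$ and use (13).

If only the second condition fails, some bag contains a site $u\in B^\circ$ and two further sites within distance two of $u$. We can then apply (12) twice to this bag, removing four sites of $B^+$. There are $n$ choices of the bag, while the ratio of the factors $\rho$ is at most $[U(n-J)]^{-2}$.

For $n\ge2J$ the irregular pairs therefore contribute at most

$$
C_B\Big(\frac1J+\frac1n\Big)\max_{q'}\Gamma(q+q').\tag{36}
$$

Here $q'$ ranges over sums of at most two dipoles $\delta_u-\delta_v$ with $u\sim v$. The constant $C_B$ is independent of $q$, $J$ and $n$.

From a regular ${\bf A}$, delete all dimers lying in $B$. Let $m_e$ be the number deleted on the link $e$, and call the result the *remainder* ${\bf R}$. It occupies no site of $B^\circ$. Given ${\bf R}$ and $m$, the species of the dimers can be chosen in at most $\prod_en^{m_e}/m_e!$ ways, and each dimer multiplies $\rho$ by at most $1/[U(n-J)]$. The total amplitude is thus at most

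$$
(1-J/n)^{-J}\,\Psi({\bf R})\,\pi(m).
$$

Conversely, let $\sum_em_e\le J'$. We may add dimers to ${\bf R}$ using distinct species that are absent from $B^+$. Each multiplies $\rho$ by at least $1/(Un)$. The resulting configurations determine ${\bf R}$ and $m$, and their total amplitude is at least

$$
[1-(J+J')/n]^{J'}\,\Psi({\bf R})\,\pi(m).
$$

Let ${\cal P}(q)$ be the set of pairs of remainders for which

$$
r=q-\varepsilon\,[\,j({\bf R}')-j({\bf R})\,]
$$

is supported in $B$ and satisfies $\sum_u|r_u|\le2J$. Every regular pair in (10) has its remainders in this set. Note that $r=q$ on $B^\circ$.

Now prescribe $\eta>0$ and a finite set of neutral charge distributions $\tilde q$ in $B$. First choose $J$ to make (36) small. Next choose $J'$ so that truncating (35) loses at most a fraction $\eta/2$ of each of the finitely many $Z_B(r+\tilde q)$. For all sufficiently large $n$, and *for all* $q$, we then have

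$$
\Gamma(q)\le(1+\eta)\sum_{{\cal P}(q)}\Psi({\bf R})\Psi({\bf R}')\,Z_B(r)+\eta\max_{q'}\Gamma(q+q'),\tag{37}
$$

$$
\Gamma(q+\tilde q)\ge(1-\eta)\sum_{{\cal P}(q)}\Psi({\bf R})\Psi({\bf R}')\,Z_B(r+\tilde q).\tag{38}
$$

The error in (37) is itself a correlation function. This is why the estimate remains useful at arbitrarily large distances.

### B. Incoherent Side

For neutral $r$ with $r_x\ge1$, the XY model satisfies the Lieb-Rivasseau inequality [12]

$$
Z_B(r)\le\sum_{u:\,r_u<0}\tau_B(x,u)\,Z_B(r-\delta_x+\delta_u).\tag{39}
$$

As we need it for arbitrary $r$, we recall a proof by path reversal (compare [17]). Multiply by $Z_B(0)$ and expand both sides in directed multigraphs with net outflow $r$. For each multigraph we must compare the number of subgraphs with outflow $0$ to the number with outflow $\delta_x-\delta_u$, summed over $u$. Reversing the edges of a subgraph identifies these with orientations of outflow $r$ and $r-2\delta_x+2\delta_u$, respectively.

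In an orientation of the first kind, walk from $x$ along uniformly chosen unused outgoing edges until a site with $r_u<0$ is reached. The walk cannot get stuck earlier. Reversing its trail gives an orientation of the second kind. There, the analogous walk *against* the arrows follows the same trail with at least the same probability. Indeed, at each site of departure the new in-degree is at most the old out-degree. Summing these probabilities proves (39).

Let $q\neq0$ be neutral, and center $B$ at a site with $q_x\ge1$. Inserting (39) into (37) and using (38), we obtain

$$
\Gamma(q)\le\frac{1+\eta}{1-\eta}\Big[\sum_{u\in\partial B}\tau_B(x,u)\,\Gamma(q-\delta_x+\delta_u)+\!\!\sum_{u\in B^\circ,\;q_u<0}\!\!\Gamma(q-\delta_x+\delta_u)\Big]+\eta\max_{q'}\Gamma(q+q').\tag{40}
$$

The three terms move a charge, annihilate a pair of charges, and create pairs. We control them together by weighting $\Gamma$ with both the positions and the number of the charges.

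Let $1/(4D^2)\le\beta\le\beta_1<\beta_-$. Smaller $\beta$ are covered by (16). Since $\tau_{\beta_1}$ is summable, we can choose $\ell$ with $\varphi=\sum_{u\in\partial B}\tau_{\beta_1}(u-x)<1$. Then we choose $b\ge1$ large, $\mu>0$ small and $\eta$ small, in this order, so that

$$
\frac{1+\eta}{1-\eta}\,e^{\mu D\ell}\Big(\varphi+\frac{|B|}b\Big)+\eta\,b^2e^{2\mu}<1 .\tag{41}
$$

Let $\|q\|$ be the sum of the positive charges, and put

$$
\tilde\Gamma(q)=\Gamma(q)\,b^{-\|q\|}\exp\Big(\mu\sum_uq_u|u|\Big).
$$

In the first sum of (40), $\|q\|$ does not increase, and in the second it drops by one. In both, $\sum_uq_u|u|$ changes by at most $D\ell$. In the last term each of these two quantities changes by at most two.

By (41), $\tilde\Gamma(q)<\max\tilde\Gamma$ for every $q\ne0$. The function $\tilde\Gamma$ has finite support, so its maximum is $\tilde\Gamma(0)=1$. Taking $q=\delta_x-\delta_0$ and using (15), we find

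$$
G(x)\le\frac nU\,b\,e^{-\mu|x|}\tag{42}
$$

for all large $n$ and $L$, with $b$ and $\mu$ independent of both.

### C. Coherent Side and Critical Line

The set ${\cal P}(0)$ is symmetric under exchange of the two remainders, which reverses $r$. For $\tilde q=\delta_u-\delta_v$, Ginibre's inequality reads

$$
Z_B(r+\tilde q)+Z_B(-r+\tilde q)\ge2\,\tau_B(u,v)\,Z_B(r).
$$

Combining this with (37) and (38) at $q=0$, where $\Gamma(0)=1$, gives

$$
\Gamma(\delta_u-\delta_v)\ge\frac{(1-\eta)^2}{1+\eta}\,\tau_B(u,v).\tag{43}
$$

For $D\ge3$ the infrared bound extends this estimate from fixed distances to infinite ones. Let $\hat 1_{B'}(p)$ be the average of $e^{ipu}$ over a cube $B'$. By (23),

$$
\Phi\ge\liminf_L\frac1{|B'|^2}\sum_{u,v\in B'}G(u-v)-n\int\frac{d^Dp}{(2\pi)^D}\frac{|\hat1_{B'}(p)|^2}{E(p)} .
$$

The integral tends to zero as $B'$ grows. Insert (15) and (43), and let first $n$, then $B$, then $B'$ tend to infinity. Uniformly for $\beta$ in any compact interval with left endpoint $\beta_2$, we get

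$$
\liminf_{n\to\infty}\frac Un\,\Phi\ge m_{\beta_2}^2 .\tag{44}
$$

This is positive if $\beta_2>\beta_+$. The unbounded range $\beta\ge4I$ is covered by (30) once $\lambda>4eD$.

The bound (44) is sharp. By (37) and (38), the $\Gamma(\tilde q)$ agree up to $O(\eta)$ with the Fourier coefficients of the XY weight on $B$ multiplied by

$$
\sum_{{\cal P}(0)}\Psi({\bf R})\Psi({\bf R}')\,e^{ir\cdot\theta}.
$$

This factor depends only on the angles on $\partial B$. It is nonnegative, being a sum of absolute squares, one for each occupation pattern outside $B$. Hence every weak limit of $\nu$ for $n,L\to\infty$ at fixed $\beta$ is an XY Gibbs state, invariant under translations and rotations.

For all but countably many $\beta$ there is exactly one such state [18]. Its two-point function is $\tau_\beta$. By (15), convexity and translation invariance, $U\Phi_L/n$ is at most the $\nu$-average of $\big||B'|^{-1}\sum_{u\in B'}e^{i\theta_u}\big|^2$. Letting $B'$ grow gives $\limsup U\Phi/n\le m_\beta^2$.

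Since $n=2s\beta g$, large $n$ at bounded $\beta$ means large $g$. We have proved:

> *For every $\delta>0$ there is a $g_\delta$ such that for all $g\ge g_\delta$*
>
> $$
> \begin{aligned}&G\text{ decays exponentially for all }N\le4(\beta_--\delta)\,g&&(D=2,3,4),\\&\Phi>0\text{ for all }N\ge4(\beta_++\delta)\,g&&(D=3,4).\end{aligned}\tag{45}
> $$
>
> *The fermion propagator obeys (18) on both sides. For $D=3,4$ and all but countably many $\beta$,*
>
> $$
> \lim_{N\to\infty,\ g=N/4\beta}\ \frac\Phi N=\beta\,m_\beta^2 .\tag{46}
> $$

Both thresholds are optimal on this scale. For $\beta>\beta_-$, (15) and (43) show that the susceptibility per flavor diverges as $N\to\infty$, so (42) fails. For $\beta<\beta_+$, the limit (46) vanishes.

In $D=3,4$ the two XY thresholds are generally expected to coincide at a single $\beta_c$. We have neither used nor proved this. If they do, (45) becomes

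$$
N_c(g)=4\beta_c\,g\,[1+o(1)].\tag{47}
$$

The published Monte Carlo value $\beta_c\approx0.4542$ [19] then gives $N_c\approx1.817\,g$ in three dimensions.

In $D=2$, $\beta_-$ is the Kosterlitz-Thouless point. Our results show that $N=4\beta_-g$ separates bounded from divergent susceptibility per flavor as $g\to\infty$. They do not prove algebraic decay above this line at finite $N$.

The reader may ask how (45) relates to the hyperbola of Ref. [4]. The mechanism proposed there is confirmed: at fixed strong coupling, lowering $N$ disorders the phase of the pair field and leaves the fermions massive. The phase diagram is different. The stiffness $N/4g$ falls with $g$, so $N_c$ grows without bound, and the massive symmetric phase found here lies *beyond* the condensed one. The numbers themselves cannot be compared directly, since our $g$ is a bare coupling and each naive flavor has $2^D$ low-energy copies.

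Our bounds leave open whether a narrow massive symmetric phase also precedes the condensed one, and whether a condensate exists for $N\le3$. The weight (6) is nonnegative, so both questions are accessible to simulation, for which (46) provides a test without free parameters.
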